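# A short construction of the free integro-differential algebra, with a correction to its basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gao, Guo and Rosenkranz (arXiv:1402.1890) asserts that an explicit set of Rota–Baxter words is a basis of the free noncommutative integro-differential algebra. That statement is false. The words are always linearly dependent, and they span only when the weight is nilpotent. We correct the set of words and prove the resulting theorem for every commutative ground ring, every weight and every set of generators. The proof uses no Gröbner–Shirshov theory. We define the derivation first, obtain the integral by inverting it, and prove associativity by differentiating the associator.

## 1. Introduction

### 1.1 Setting

Fix a nonzero commutative ring $k$, an element $\lambda\in k$ and a set $X$. Algebras are associative and unital. Consider a $k$-algebra $R$ with linear operators $d,P$ such that

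$$d(1)=0,\qquad d(uv)=d(u)v+u\,d(v)+\lambda\,d(u)d(v),\qquad dP=\mathrm{id}.\tag{1}$$

It is a *differential Rota–Baxter algebra* if

$$P(u)P(v)=P\big(uP(v)+P(u)v+\lambda uv\big).\tag{2}$$

It is an *integro-differential algebra* if the following expressions vanish identically:

$$\begin{aligned}
\phi_1(u,v)&=P(d(u)P(v))-uP(v)+P(uv)+\lambda P(d(u)v),\\
\phi_2(u,v)&=P(P(u)d(v))-P(u)v+P(uv)+\lambda P(u\,d(v)).
\end{aligned}$$

By (1), these are the images of $uP(v)$ and $P(u)v$ under $Pd-\mathrm{id}$, and $Pd$ is a projection onto $P(R)$. This gives a criterion of Guo, Regensburger and Rosenkranz [6, Theorem 2.5]:

$$R\text{ is integro-differential}\iff P(R)\text{ is a two-sided ideal of }R.\tag{3}$$

In that case $Pd$ fixes $P(u)P(v)$, which is identity (2).

A *letter* is a symbol $x^{(n)}$ with $x\in X$ and $n\ge0$. Its *order* is $n$, and we write $x,x',x''$ for the first three orders. *Words* are defined recursively. A word is a finite string of *factors*, each of which is a letter or a *bracket* $[v]$ whose *content* $v$ is a word. No two consecutive factors may both be brackets. The empty word is $1$. The letters among the factors of a word are its *outer letters*. By the brackets of a word we mean its brackets at all depths.

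The words form a basis of the free differential Rota–Baxter algebra $F$ on $X$, where $x^{(n)}=d^n(x)$, $[v]=P(v)$, and a word is the product of its factors (Guo and Keigher [5]). Let $I$ be the smallest ideal of $F$ that is stable under $d$ and $P$ and contains all $\phi_i(u,v)$. Since every integro-differential algebra satisfies (2), $F/I$ is the free integro-differential algebra on $X$. The problem is to find an explicit set of words that is a basis of $F/I$.

### 1.2 Previous results

Free commutative integro-differential algebras were studied in [6] and [4]. For the noncommutative case, let $\mathcal R_f$ be the set of words with no bracket of the form

$$[\,u\,y\,[v]\,]\quad\text{or}\quad[\,[u]\,v\,y\,],$$

where $u,v$ are words and $y$ is a letter of positive order. The main theorem of Gao, Guo and Rosenkranz [3, Theorem 5.15] asserts, for nonempty well-ordered $X$, that

$$F=k\mathcal R_f\oplus I.\tag{4}$$

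All references to [3] are to its arXiv version of February 2014. The argument there truncates the orders of derivatives, constructs a weakly monomial order, proves a Composition–Diamond lemma, examines 24 types of inclusion composition, and passes to two limits.

Liu, Qi, Qin and Zhou [7] later treated free integro-differential algebras on algebras over a field, again by Gröbner–Shirshov bases, using a new monomial order on words in two operators. Raab and Regensburger [8, Remark 7] remark that the Gröbner–Shirshov constructions in [3, 4] would need the hypothesis $\mathbb Q\subseteq k$. I have found no earlier mention of the following obstruction, which is present over every ring.

### 1.3 Statement (4) is false

Let $x\in X$ and $w=x[1]x$. By (3), the class of $w$ lies in $P(F/I)$, so it is fixed by $Pd$. Hence $I$ contains

$$\begin{aligned}
Pd(w)-w={}&[x'[1]x]+[xx]+[x[1]x']-x[1]x\\
&+\lambda\big([x'x]+[xx']+[x'[1]x']\big)+\lambda^2[x'x'].
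\end{aligned}\tag{5}$$

These eight words are distinct. They all lie in $\mathcal R_f$, because none of their brackets has a content that begins or ends with a bracket. Thus $k\mathcal R_f\cap I\ne0$.

The element (5) equals $\phi_2(d(x[1]),x)+\phi_1(x,1)x-P(\phi_1(x,1)x')$. It arises from the ambiguity $P(P(d(r)P(s))d(v))$, which [3, Lemma 5.8] declares trivial by analogy with the commutative case.

So (4) cannot be proved as stated. We keep its generality and the form of its conclusion, and change only the set of words.

### 1.4 The corrected theorem

Call a word *mixed* if its factors include both a letter and a bracket. Choose one outer letter of each mixed word, its *pivot*, by one of two rules.

* **Highest rule:** the pivot is the rightmost of the outer letters of highest order.
* **Last rule:** the pivot is the rightmost outer letter.

For mixed $w$, let $\widehat w$ be $w$ with the order of its pivot increased by one. Words of the form $\widehat w$ are called *raised*. The pivots of $w$ and $\widehat w$ are in the same position, so $w\mapsto\widehat w$ is injective. A word is **reduced** if none of its brackets has raised content.

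**Theorem 1.** *Let $k$, $\lambda$ and $X$ be arbitrary, and use the highest rule. If $\lambda$ is nilpotent, for example zero, the last rule may be used instead. Let $V$ be the span of the reduced words. Then*

$$F=V\oplus I.$$

*Thus the reduced words form a basis of the free integro-differential algebra of weight $\lambda$ on $X$.*

Under the highest rule, a mixed word is raised exactly when it has an outer letter of some order $m\ge1$ such that the outer letters to its left have order at most $m-1$ and those to its right have order at most $m-2$.

Under the last rule, a word is reduced exactly when the last outer letter of every mixed content has order $0$. The definition of $\mathcal R_f$ imposes this same condition, but only on contents that begin or end with a bracket. So for nilpotent weight the correction consists of one omitted case. For other weights, no subset of $\mathcal R_f$ is a basis:

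**Theorem 2.** *Let $X$ be nonempty. Then $k\mathcal R_f\cap I\neq0$. Moreover, $k\mathcal R_f+I=F$ if and only if $\lambda$ is nilpotent.*

**What is new.** The new results are Theorems 1 and 2, together with the method of proof. Section 2 contains the whole proof of Theorem 1: one triangularity argument and three short inductions. It needs no Composition–Diamond lemma, no compositions, no truncation, no ordering of $X$ and no division in $k$. The description of $F$ from [5] is used only to phrase the result in terms of $F$ and $I$.

Two ingredients are adapted from earlier work. The product (7) is modelled on Ebrahimi-Fard and Guo's product of Rota–Baxter words [2]. The highest rule follows the classical method of integrating a differential polynomial by removing its highest derivative; see [1, 6].

## 2. Proof of Theorem 1

Regard $V$ as the free $k$-module on the reduced words. Let $V^+$ be the span of the reduced words that contain a bracket. We make $V$ into an integro-differential algebra with $P(V)=V^+$ and then check the universal property.

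Juxtaposition of words means concatenation, extended multilinearly. If $u,v$ are reduced words and $y$ is a letter, then $uyv$ is a reduced word.

To handle the weight, adjoin a scalar $\varepsilon$ with $\varepsilon^2=\lambda\varepsilon$, so that $k[\varepsilon]=k\oplus k\varepsilon$. Extend all multilinear maps to $k[\varepsilon]$. For a linear operator $d$, put $D=\mathrm{id}+\varepsilon d$. The Leibniz rule in (1) says precisely that $D$ is multiplicative.

### Step 1. The derivation and the integral

For a factor $f$, define $f'$ by $(x^{(n)})'=x^{(n+1)}$ and $[v]'=v$. For a reduced word $w$ with factors $f_1,\dots,f_r$, define $dw$ by

$$Dw=(f_1+\varepsilon f_1')\cdots(f_r+\varepsilon f_r'),
\qquad\text{that is,}\qquad
dw=\sum_{\emptyset\ne S\subseteq\{1,\dots,r\}}\lambda^{|S|-1}w_S.\tag{6}$$

Here $w_S$ is obtained by replacing $f_i$ with $f_i'$ for all $i\in S$. In particular $d1=0$.

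The neighbours of a bracket factor are letters, and letters remain letters, so $w_S$ is a word. Each of its brackets is a bracket of $w$, so it is reduced. Thus $d$ maps $V$ to $V$.

**Lemma.** *The restriction $d\colon V^+\to V$ is bijective.*

*Proof.* The basis of $V^+$ consists of the brackets $[v]$ with $v$ reduced and not raised, together with the reduced mixed words $w$. Put $\beta[v]=v$ and $\beta w=\widehat w$. Since $w$ and $\widehat w$ have the same brackets, $\beta$ maps this basis bijectively onto the basis of $V$.

The operator $N=d\beta^{-1}-\mathrm{id}$ on $V$ kills the words that are not raised, and sends $\widehat w$ to $dw-\widehat w$. It suffices to find a height function $h$, with values in a well-ordered set, such that every word in $dw-\widehat w$ has smaller height than $\widehat w$. Then $N$ is locally nilpotent by induction on height, and $d\beta^{-1}$ has the inverse $\sum_{n\ge0}(-N)^n$.

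*Highest rule.* Suppose a word has $b$ brackets and outer letters of orders $a_1,\dots,a_q$. Let $m=\max a_i$, and let $p$ be the last index with $a_p=m$. If $q=0$, take $m=p=0$. Put

$$h=\Big(b,\ m,\ \sum_i(m-a_i),\ p\Big)\in\mathbb N^4,$$

ordered lexicographically.

Let $w$ be mixed. In (6), the set $S$ consisting of the pivot alone contributes $\widehat w$ with coefficient $1$. For any other $S$, the height of $w_S$ first differs from that of $\widehat w$ as follows.

* If $S$ selects a bracket, the first coordinate is smaller.
* If $S$ selects only letters, none of highest order, the second is smaller.
* If $S$ selects only letters, at least one of highest order, and $|S|>1$, the third is smaller by $|S|-1$.
* If $S$ selects a single letter of highest order other than the pivot, the fourth is smaller.

This proves the lemma for the highest rule.

*Last rule.* Write $d=d_0+\lambda d_1$, where $d_0$ collects the terms of (6) with $|S|=1$. The height $(b,a_q)$, taken to be $(b,0)$ if $q=0$, shows in the same way that $d_0\colon V^+\to V$ is bijective. Since $\lambda$ is nilpotent, $d=d_0(\mathrm{id}+\lambda d_0^{-1}d_1)$ is bijective too. ∎

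Define $P\colon V\to V^+$ to be the inverse of this bijection. Then $dP=\mathrm{id}$ and $P(V)=V^+$. Also $P(v)=[v]$ whenever $[v]$ is reduced.

### Step 2. The product

Define $u*v$ for reduced words by recursion on their total number of brackets, and extend bilinearly. Put $u*v=uv$ unless $u$ ends with a bracket and $v$ begins with one. In that case put

$$(u_0[a])*([b]v_0)=u_0\;P\big(a*[b]+[a]*b+\lambda\,a*b\big)\;v_0.\tag{7}$$

The word $u_0$ is empty or ends with a letter, and $v_0$ is empty or begins with a letter. So the right side is a combination of reduced words.

By construction, $1$ is a unit for $*$, and both $V*V^+$ and $V^+*V$ lie in $V^+$. The product affects only the two factors at the junction. Hence for every letter $y$,

$$(u\,y\,v)*w=u\,y\,(v*w),\qquad u*(v\,y\,w)=(u*v)\,y\,w.\tag{8}$$

From (6) we also have

$$D(u\,y\,v)=(Du)(Dy)(Dv),\tag{9}$$

where $Dy=y+\varepsilon y'$ is a combination of letters.

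**The Leibniz rule.** We show $D(u*v)=Du*Dv$ by induction on the total number of outer letters of the reduced words $u,v$. If $u=u_1yu_2$ with $y$ an outer letter, then (8), (9) and induction give

$$D(u*v)=(Du_1)(Dy)\,D(u_2*v)=(Du_1)(Dy)(Du_2*Dv)=Du*Dv.$$

The case where $v$ has an outer letter is symmetric, and the cases $u=1$ and $v=1$ are trivial. There remains $u=[a]$, $v=[b]$. Here (7) and $dP=\mathrm{id}$ give $d(u*v)=a*v+u*b+\lambda\,a*b$, which is the Leibniz rule.

**Associativity.** Put $A(u,v,w)=(u*v)*w-u*(v*w)$. We show that $A$ vanishes on reduced words by induction on their total number of letters and brackets. By (8), for every letter $y$,

$$\begin{aligned}
A(u_1yu_2,v,w)&=u_1\,y\,A(u_2,v,w),\\
A(u,v_1yv_2,w)&=0,\\
A(u,v,w_1yw_2)&=A(u,v,w_1)\,y\,w_2.
\end{aligned}$$

In the middle line, both products equal $(u*v_1)\,y\,(v_2*w)$. Also $A$ vanishes if an argument is $1$.

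There remains $u=[a]$, $v=[b]$, $w=[c]$. Since $D$ is multiplicative,

$$D\,A(u,v,w)=A(u+\varepsilon a,\ v+\varepsilon b,\ w+\varepsilon c)=A(u,v,w),$$

because the other seven terms vanish by induction. Thus $dA(u,v,w)=0$. But $A(u,v,w)$ lies in $V^+$, on which $d$ is injective. So $A(u,v,w)=0$.

Therefore $(V,*,d,P)$ is an algebra satisfying (1), and $P(V)=V^+$ is an ideal. By (3), it is an integro-differential algebra.

### Step 3. The universal property

Let $R$ be an integro-differential algebra and $g\colon X\to R$ a map. Define a linear map $\varphi\colon V\to R$ by evaluating words:

$$\varphi(x^{(n)})=d^ng(x),\qquad \varphi([v])=P\varphi(v),\qquad \varphi(f_1\cdots f_r)=\varphi(f_1)\cdots\varphi(f_r).$$

Any homomorphism extending $g$ must obey these formulas. Indeed, in $V$ we have $x^{(n)}=d^nx$, every reduced bracket $[v]$ equals $P(v)$, and every reduced word is the $*$-product of its factors. It remains to show that $\varphi$ is a homomorphism.

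*It commutes with $d$.* We have $\varphi(f')=d\varphi(f)$ for every factor $f$. Now use (6) and the multiplicativity of $D$ on $R$.

*It commutes with $P$.* Since $P(R)$ is an ideal, $\varphi(V^+)\subseteq P(R)$. So $Pd$ fixes $\varphi(Pv)$, and

$$\varphi(Pv)=Pd\,\varphi(Pv)=P\varphi(dPv)=P\varphi(v).$$

*It is multiplicative.* This is clear when $u*v=uv$. In case (7), put $\bar a=\varphi(a)$ and $\bar b=\varphi(b)$. By induction on the number of brackets, $\varphi$ sends the right side of (7) to

$$\varphi(u_0)\,P\big(\bar aP(\bar b)+P(\bar a)\bar b+\lambda\bar a\bar b\big)\,\varphi(v_0).$$

By (2), this equals $\varphi(u_0)P(\bar a)P(\bar b)\varphi(v_0)=\varphi(u_0[a])\,\varphi([b]v_0)$.

Hence $V$ is the free integro-differential algebra on $X$. So is $F/I$, and therefore the evaluation map $V\to F/I$ is an isomorphism. It sends each reduced word to its own class. This says that $F=V\oplus I$. ∎

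## 3. Proof of Theorem 2

This section is not needed for Theorem 1. It determines how much of (4) is true.

Relation (5) shows that $k\mathcal R_f\cap I\ne0$. If $\lambda$ is nilpotent, then $k\mathcal R_f+I=F$ by Theorem 1, because $\mathcal R_f$ contains all words that are reduced under the last rule.

Suppose that $\lambda$ is not nilpotent, so that $K=k[\lambda^{-1}]\neq0$. Fix $x\in X$. We construct a $k$-linear map $\ell\colon F\to K$ that kills $I$ and $\mathcal R_f$ but not the word $[xx'[1]]$.

**A matrix algebra.** Let $L=K[[s,z]][s^{-1},z^{-1}]$. Let $H$ be the free integro-differential $L$-algebra on the empty set. By Section 2, it has the basis $t_n=P^n(1)$, $n\ge0$, with structure constants coming from $k$. On $H\otimes_LH$, the map

$$\sigma=(\mathrm{id}+\lambda d)\otimes(\mathrm{id}+\lambda d)$$

is an algebra endomorphism. The map $\mathrm{id}-\sigma$ is locally nilpotent, since it lowers the total index of $t_i\otimes t_j$.

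Let $T$ be the algebra of upper triangular $3\times3$ matrices over $H\otimes_L H$ whose diagonal entries lie in $H\otimes1$, $H\otimes1$ and $1\otimes H$, respectively. Put

$$\gamma_{ii}=1,\qquad\gamma_{12}=s,\qquad\gamma_{23}=(1+z)/s,\qquad\gamma_{13}=1+z.$$

Since $\gamma_{12}\gamma_{23}=\gamma_{13}$, applying $\gamma_{ij}\sigma$ in each position $(i,j)$ defines an algebra endomorphism $\tau$ of $T$. Hence $d=(\tau-\mathrm{id})/\lambda$ kills $1$ and satisfies the Leibniz rule.

On the diagonal, $d$ is the derivation of $H$, and we let $P$ be the integral of $H$. In a position $(i,j)$ with $i<j$, the map $d$ is invertible, and we let $P$ be its inverse:

$$P=\lambda c_{ij}\sum_{n\ge0}(1+c_{ij})^n(\mathrm{id}-\sigma)^n,\qquad c_{ij}=(\gamma_{ij}-1)^{-1}.\tag{10}$$

Here $c_{12}=1/(s-1)$ and $c_{23}=s/(1+z-s)$ lie in $K[[s,z]]$, while $c_{13}=1/z$. The image $P(T)$ consists of the matrices whose diagonal entries lie in the respective copies of $P(H)$. This is an ideal, so $T$ is integro-differential by (3).

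**The functional.** Evaluate $F$ in $T$ by sending $x$ to the sum of matrix units $e_{12}+e_{23}$, and the other generators to $0$. Then

$$x^{(n)}\longmapsto\lambda^{-n}\big((s-1)^ne_{12}+(\gamma_{23}-1)^ne_{23}\big).\tag{11}$$

Let $\ell(f)\in K$ be the coefficient of $s^{-1}z^{-1}\,t_0\otimes t_1$ in the $(1,3)$ entry of the value of $f$. Then $\ell(I)=0$.

For $[xx'[1]]$, the coefficient of $t_0\otimes t_1$ in that entry is $(\gamma_{23}-1)/z=(1+z-s)/(sz)$. So $\ell([xx'[1]])=1$.

Now let $w$ be any word with $\ell(w)\ne0$. Since $P$ preserves matrix positions, $w$ contains exactly two letters. The first contributes its $e_{12}$ term and the second, call it $y$, contributes its $e_{23}$ term. Formulas (10) and (11) give three further conclusions.

* A negative power of $s$ can come only from $y$. So $y$ has positive order.
* A negative power of $z$ can come only from $P$ acting in position $(1,3)$. So some bracket encloses both letters.
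* A term outside $H\otimes1$ can arise only if $P$ acts in position $(3,3)$. So some bracket opens to the right of $y$.

No letter follows $y$, and brackets are never consecutive factors. So the first bracket that opens to the right of $y$ immediately follows $y$, and no further factor follows it. The innermost bracket enclosing $y$ therefore has the form $[\,u\,y\,[v]\,]$, and $w\notin\mathcal R_f$.

Thus $\ell$ vanishes on $k\mathcal R_f+I$, and $[xx'[1]]\notin k\mathcal R_f+I$. ∎

In particular, for nonempty $X$ the last rule gives a basis if and only if $\lambda$ is nilpotent.

## References

1. A. H. Bilge, *A REDUCE program for the integration of differential polynomials*, Comput. Phys. Commun. 71 (1992), 263–268.
2. K. Ebrahimi-Fard and L. Guo, *Rota–Baxter algebras and dendriform algebras*, J. Pure Appl. Algebra 212 (2008), 320–339.
3. X. Gao, L. Guo and M. Rosenkranz, *Free integro-differential algebras and Gröbner–Shirshov bases*, arXiv:1402.1890 (2014). Journal version: J. Algebra 442 (2015), 354–396.
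4. X. Gao, L. Guo and S. Zheng, *Construction of free commutative integro-differential algebras by the method of Gröbner–Shirshov bases*, J. Algebra Appl. 13 (2014); arXiv:1302.0041.
5. L. Guo and W. Keigher, *On differential Rota–Baxter algebras*, J. Pure Appl. Algebra 212 (2008), 522–540.
6. L. Guo, G. Regensburger and M. Rosenkranz, *On integro-differential algebras*, J. Pure Appl. Algebra 218 (2014), 456–473; arXiv:1212.0266.
7. Z. Liu, Z. Qi, Y. Qin and G. Zhou, *Gröbner–Shirshov bases and linear bases for free multi-operated algebras over algebras with applications to differential Rota–Baxter algebras and integro-differential algebras*, arXiv:2302.14221.
8. C. G. Raab and G. Regensburger, *The integro-differential closure of a commutative differential ring*, arXiv:2507.07889, version of September 2026.
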